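\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{prg}[thm]{}
\numberwithin{equation}{section}

\newcommand{\w}{\widetilde}
\newcommand{\ma}{\mathcal}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\sm}{\text{\it sm}}

\title[Fano $4$-folds with $b_2\geq 10$]{A short proof that Fano $4$-folds with $b_2\geq 10$ are products of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
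\begin{abstract}
Casagrande has proved that a smooth, complex Fano $4$-fold $X$ with Picard number $\rho_X>9$ is a product of del Pezzo surfaces. We give a much shorter proof. As in the original one, an earlier theorem of Casagrande and Secci settles the case where $X$ has a rational contraction onto a $3$-fold, and the problem is to exclude every other case. We do this with the Hodge index theorem, applied on $X$ and on the center of a divisorial contraction. The bound comes from the Picard lattice of a del Pezzo surface of degree one.
\end{abstract}
\maketitle

\section{Introduction}
\noindent Mori and Mukai found that a smooth Fano $3$-fold with Picard number at least $6$ is a product. The analogous statement in dimension $4$ was reached by Casagrande at the end of a long series of papers.

\begin{thm}[\cite{Cas25}, Th.~1.1]\label{main}
A smooth Fano $4$-fold $X$ with $\rho_X>9$ is isomorphic to a product of two del Pezzo surfaces.
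\end{thm}

The bound is sharp (Ex.~\ref{sharp}). The case $\rho_X>12$ had been treated in \cite{Cas24}, building on \cite{Cas17,Cas22}, and the case $\rho_X=12$ in \cite{CS}. The latter paper also contains the following result, on which \cite{Cas25} relies throughout.

\begin{thm}[\cite{CS}, Th.~1.3]\label{CS}
If a smooth Fano $4$-fold $X$ has a rational contraction onto a $3$-fold and is not a product of surfaces, then $\rho_X\leq 9$.
\end{thm}

We also take Th.~\ref{CS} as known, and we do not simplify its proof. Given that, Th.~\ref{main} amounts to the next statement, of which we give a new and direct proof.

\begin{thm}\label{key}
Every smooth Fano $4$-fold with $\rho_X\geq 10$ has a rational contraction onto a $3$-fold.
\end{thm}

In \cite{Cas25} this step occupies Sections 3--10. It involves del Pezzo surfaces over non-closed fields, the classification of Fano $3$-folds and of Fano $4$-folds of higher index, bounds on $h^0(-K_X)$, and a description of $X$ as a blow-up of a cubic. It also reruns, with modifications, the long case analyses of \cite[\S 8, \S 9]{Cas22}. That route gives in addition much information for $\rho_X\in\{7,8,9\}$, which we do not recover.

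Our proof needs none of these tools. It uses no result of \cite{Cas25}, nor the bounds $\rho_X\leq 12$ of \cite{Cas17,Cas22,Cas24}. The results that we quote for Th.~\ref{key} are all published, and are stated in Sections \ref{prel} and \ref{secfixed}. Suppose that $X$ is a counterexample to Th.~\ref{key}; there are two steps.

\medskip

\noindent{\bf The Hodge index theorem on $X$.} A fixed prime divisor $D$ not of type $(3,2)$ is contracted after flipping some planes. Each flip contributes a square to $K_X^2\cdot D^2$, and there are many flips because $\rho_X$ is large. But the quadratic form $x\mapsto K_X^2\cdot x^2$ has only one positive direction. This excludes divisors of type $(3,0)^Q$, and strongly restricts pairs of the remaining ones (Th.~\ref{small}).

\medskip

\noindent{\bf The lattice of a divisor of type $(3,2)$.} If $E\subset X$ is contracted onto a surface $S$, the intersection form of $S$ turns the corresponding facet of the movable cone into a right-angled hyperbolic polyhedron. A computation on a single edge shows that this facet is the nef cone of a del Pezzo surface of degree one (Th.~\ref{lattice}). The Bertini involution then yields two divisors $D,D^*$ of type $(3,2)$ with $D+D^*\equiv 2E-2K_X$. This is absurd if $(-K_X)^3\cdot E$ is maximal.

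\medskip

The framework of fixed prime divisors and the Lefschetz defect is Casagrande's, and so are several ideas used below. The construction in Lemma \ref{curve} comes from \cite[\S 3, \S 6]{Cas22}. The study of the $(-1)$-curves cut on $S$ by other fixed divisors comes from \cite{Cas24}. The configurations in Lemma \ref{position}, which we derive again, appear in \cite{Cas22}, \cite[\S 2.2]{CS}, and \cite[\S 5]{Cas25}, and a relation like the one in \ref{last} is used in \cite[\S 6]{Cas25}. In the absence of small contractions, cones of Fano $4$-folds and of del Pezzo surfaces are compared in \cite[\S 8]{Cas25} and \cite{Sec}. Bounding Picard numbers by methods from hyperbolic reflection groups goes back to Nikulin, see e.g.\ \cite{Nik}.

Sections \ref{prel} and \ref{secfixed} are preliminary. The two steps are carried out in Sections \ref{secsmall} and \ref{sec32}, and combined in Section \ref{secfinal}.

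\section{Notation and preliminaries}\label{prel}
\noindent The base field is $\mathbb{C}$. Fano $4$-folds are smooth and curves are integral. On any $4$-fold we write $A:=-K$, and the {\bf degree} of a curve $C$ is $A\cdot C$. We often use the same symbol for a divisor or a curve and for its numerical class. For $Z\subset X$ closed, $\N(Z,X)\subset\N(X)$ is the span of the classes of the curves in $Z$. See \cite{KM,HK} for the standard facts of birational geometry.

A Fano $4$-fold $X$ is a Mori dream space \cite{BCHM}, so the cones $\Nef(X)\subset\Mov(X)\subset\Eff(X)$ are rational polyhedral. A {\bf rational contraction} $f\colon X\dasharrow Z$ is a small $\Q$-factorial modification ({\bf SQM}) followed by a contraction. The cones $f^*\Nef(Z)$ form a fan with support $\Mov(X)$. Inclusions of cones correspond to factorizations, and the cones in $\partial\Eff(X)$ correspond to maps of fiber type.

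A prime divisor $D$ is {\bf fixed} if $h^0(mD)=1$ for all $m>0$. This holds as soon as a dense subset of $D$ is covered by curves $C$ with $D\cdot C<0$. Distinct fixed prime divisors span distinct extremal rays of $\Eff(X)$, so there are finitely many.

We will work under the condition:
\begin{equation}\tag{$*$}
X\text{ has no rational contraction onto a $3$-fold.}
\end{equation}
Equivalently, no divisor on $X$ has Iitaka dimension $3$.

\begin{thm}\label{delta}
Let $X$ be a Fano $4$-fold with $\rho_X\geq 7$ satisfying $(*)$. Then $\dim\N(D,X)\geq\rho_X-1$ for every prime divisor $D\subset X$.
\end{thm}
\begin{proof}
By $(*)$, $X$ is not a product of surfaces. So the maximal codimension of $\N(D,X)$ is at most $2$ by \cite[Th.~3.3, Cor.~1.3]{Cas12}. If it were $2$, then $X$ would have a rational contraction onto a $3$-fold by \cite[Th.~1.2]{Cas13b}.
\end{proof}

\begin{prg}[\em Flips]\label{flips}
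An {\bf exceptional plane} is a surface $L\cong\pr^2$ with normal bundle $\ol(-1)^{\oplus 2}$; we denote by $C_L$ a line in it. An {\bf exceptional line} is a curve $\ell\cong\pr^1$ with normal bundle $\ol(-1)^{\oplus 3}$; it has degree $-1$.

Let $X\dasharrow X'$ be a SQM of a Fano $4$-fold. By \cite[Rem.~3.6]{Cas13a}, $X'$ is smooth, and the blow-up $p\colon\widehat X\to X$ of some pairwise disjoint exceptional planes $L_i$ is also the blow-up $p'\colon\widehat X\to X'$ of pairwise disjoint exceptional lines $\ell_i$. We write $U$ for the common open subset $X\smallsetminus\bigcup L_i=X'\smallsetminus\bigcup\ell_i$. We identify $\Nu(X)$ with $\Nu(X')$, and dually $\N(X)$ with $\N(X')$.

The exceptional divisors $G_i\cong\pr^2\times\pr^1$ have normal bundle $\ol(-1,-1)$. Hence $\ell_i\equiv -C_{L_i}$ and $p^*x=p'^*x+\sum(x\cdot\ell_i)G_i$ for $x\in\Nu(X)$. If a curve $C\subset X$ meets $U$ and $C'\subset X'$ is its transform, we get
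\begin{equation}\label{transform}
C\equiv C'+\sum m_i\ell_i,\qquad A\cdot C'=A\cdot C+\sum m_i\geq 1+\sum m_i,
\end{equation}
where $m_i$ is the intersection of $G_i$ with the transform of $C$. So $m_i\geq\#(C'\cap\ell_i)$, and $m_i=0$ if and only if $C\cap L_i=\emptyset$. In particular, curves of degree one in $X'$ lie in $U$.

On $G_i$ the classes $p^*x$ and $p'^*x$ have bidegrees $(-x\cdot\ell_i,0)$ and $(0,x\cdot\ell_i)$. This gives $(x^4)_X=(x^4)_{X'}+\sum(x\cdot\ell_i)^4$, and by polarization
\begin{equation}\label{quartic}
(x_1x_2x_3x_4)_X=(x_1x_2x_3x_4)_{X'}+\sum_i\,\prod_{j=1}^4(x_j\cdot\ell_i).
\end{equation}
\end{prg}

\begin{lemma}\label{surface}
Let $X$ be a Fano $4$-fold.
\begin{enumerate}[$(a)$]
\item Let $f\colon X'\to Z$ be a $K$-negative contraction of a SQM of $X$ onto a surface with $\rho_Z\geq 3$. Then $Z$ has rational singularities, $\NE(Z)$ is generated by finitely many curves $B$ with $B^2<0$, and for these the components of $f^*B$ are fixed.
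\item If $\rho_X\geq 4$ and $(*)$ holds, then $X$ has a fixed prime divisor.
\end{enumerate}
\end{lemma}
\begin{proof}
The singularities of $Z$ are rational \cite[(1.2.4)]{AW}, hence $\Q$-factorial. The cone $\NE(Z)=f_*\NE(X')$ is polyhedral and contains the positive cone, which is round. So its extremal rays have negative square. Finally $h^0(mf^*B)=h^0(mB)=1$ when $mB$ is Cartier. This proves $(a)$.

If $(b)$ fails, then $\Mov(X)=\Eff(X)$. A facet of this cone gives an elementary contraction of fiber type $X'\to Z$, necessarily $K$-negative. By $(*)$, $Z$ is a surface, and this contradicts $(a)$.
\end{proof}

\begin{lemma}\label{conic}
Let $X$ be a Fano $4$-fold, $C\subset X$ a smooth rational curve with trivial normal bundle, and $V$ the component of the Hilbert scheme containing $C$. If some point $y\in C$ lies on no other member of $V$, then $(*)$ fails.
\end{lemma}
\begin{proof}
We have $\dim V=3$. Let $V_0\subset V$ be the open set of smooth curves with trivial normal bundle. The evaluation map from the universal family to $X$ is proper, and it is \'etale on the part $\ma{U}_0$ lying over $V_0$. Its fiber over $y$ is a single point of $\ma{U}_0$. So it is birational, and embeds $\ma{U}_0$ as an open subset of $X$.

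Let $M\subset X$ be the closure of the pullback to $\ma{U}_0$ of a general hyperplane section of $V$. Then $M$ has Iitaka dimension at least $3$. It is not big, because $M\cdot C=0$.
\end{proof}

We will also use the following classical theorem of Vinberg.
\begin{thm}[see \cite{PV}]\label{vinberg}
For $n\geq 5$, the hyperbolic space $\mathbb{H}^n$ contains no compact convex $n$-dimensional polyhedron whose dihedral angles are all right.
\end{thm}

\section{Preliminaries on fixed prime divisors}\label{secfixed}
\noindent In this section $X$ is a Fano $4$-fold with $\rho_X\geq 7$. We state three known results and draw some elementary consequences.

\begin{thm}[\cite{Cas17}, Th.~5.1, Cor.~5.2, Lemma 5.29]\label{fixed}
For every fixed prime divisor $D\subset X$ there are a SQM $X\dasharrow X_D$ and an elementary divisorial contraction $\sigma_D\colon X_D\to Y_D$, with $-K_{Y_D}$ ample, whose exceptional divisor is the transform $\w{D}$ of $D$. There are four types:
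\begin{enumerate}[$\bullet$]
\item $(3,2)$: $X_D=X$ and $\sigma_D(D)$ is a surface;
\item $(3,1)^{\sm}$: $Y_D$ is smooth and $\sigma_D$ is the blow-up of a smooth curve;
\item $(3,0)^Q$: $\w{D}$ is an irreducible quadric with normal bundle $\ol(-1)$, contracted to a point;
\item $(3,0)^{\sm}$: $Y_D$ is smooth and $\sigma_D$ is the blow-up of a point.
\end{enumerate}
Let $C_D\subset U$ be a general line in a general fiber of $\sigma_{D|\w{D}}$, so that $D\cdot C_D=-1$. Then
$$\Mov(X)=\{x\in\Eff(X)\mid x\cdot C_D\geq 0\text{ for every fixed prime divisor }D\}.$$
\end{thm}

The degree $a_D$ of $C_D$ is $1,2,2,3$ respectively. We set
$$H_D:=A+a_DD=\sigma_D^*(-K_{Y_D}).$$

\begin{thm}[\cite{AW}, Theorem in the Introduction]\label{AW}
Let $E\subset X$ be of type $(3,2)$. Then $\sigma_E$ has at most finitely many $2$-dimensional fibers. Each is a plane or a possibly reducible quadric, on which $A$ restricts to $\ol(1)$. Elsewhere $\sigma_E$ is the blow-up of a smooth surface in a smooth $4$-fold.
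\end{thm}

\begin{proposition}[\cite{Cas24}, Lemma 2.4, Prop.~3.4]\label{two32}
Let $D,E\subset X$ be of type $(3,2)$, with $\N(D,X)$ and $\N(E,X)$ of dimension at least $4$. Then $D\cdot C_E=0$ if and only if $E\cdot C_D=0$. In this case the restriction of $\sigma_E(D)$ to $S:=\sigma_E(E)$ is a (possibly empty) sum of pairwise disjoint $(-1)$-curves in the smooth locus of $S$, each numerically equivalent in $Y_E$ to $(\sigma_E)_*C_D$.
\end{proposition}

\begin{lemma}\label{criterion}
Let $G\subset X$ be a prime divisor. Suppose that a dense subset of $G$ is covered by curves $C$ of degree one with $G\cdot C<0$. Then $G$ is fixed of type $(3,2)$, and $C\equiv C_G$.
\end{lemma}
\begin{proof}
The divisor $G$ is fixed, and $H_G$ is movable. So for general $C$ we have $0\leq H_G\cdot C=1+a_G\,G\cdot C$. Thus $a_G=1$, $H_G$ is nef, and $H_G\cdot C=0$.
\end{proof}

\begin{prg}\label{setup}
Let $D\subset X$ be a fixed prime divisor not of type $(3,2)$. Let $L_i$, $\ell_i$, and $U$ be as in \ref{flips} for the map $X\dasharrow X_D$. Set $\mu_i:=D\cdot\ell_i$ and $\Gamma:=\sigma_D(\w{D})$. We also consider on $\Nu(X)$ the quadratic form
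$$q_X(x):=(A^2x^2)_X,$$
which has signature $(1,\rho_X-1)$ by the Hodge index theorem.
\end{prg}

\begin{lemma}\label{basic}
In the setting of \ref{setup}, the following hold.
\begin{enumerate}[$(a)$]
\item We have $\mu_i\geq 1$ and $H_D\cdot\ell_i=a_D\mu_i-1$. The $L_i$ are exactly the exceptional planes $L\subset X$ with $D\cdot C_L<0$.
\item If a curve $C\not\subset\w{D}$ meets $\w{D}$ and $H_D\cdot C\leq a_D$, then $C$ is some $\ell_i$ with $\mu_i=1$.
\item If $a_D=2$, a line in a fiber of $\sigma_D$ contains at most one point of $\bigcup\ell_i$. For type $(3,1)^{\sm}$, the same then holds for the whole fiber.
\item If $(*)$ holds, the classes of the $\ell_i$ span a space of dimension at least $\rho_X-2-\dim\Gamma$.
\item We have $q_X(D)=\sum\mu_i^2-c$, where $c=9$, $8$, $8-8g(\Gamma)$ for the types $(3,0)^{\sm}$, $(3,0)^Q$, $(3,1)^{\sm}$ respectively. For type $(3,0)^Q$ we also have $(A^3D)_X=16-\sum\mu_i$.
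\end{enumerate}
\end{lemma}
\begin{proof}
Since $H_D$ is nef on $X_D$, we have $a_D\mu_i-1=H_D\cdot\ell_i\geq 0$. By \eqref{transform}, $H_D$ is non-negative on every curve of $X$ meeting $U$, whereas $D\cdot C_L<0$ implies $H_D\cdot C_L<0$. This gives $(a)$. In $(b)$ we have $A\cdot C=H_D\cdot C-a_D\,D\cdot C\leq 0$, so $(b)$ follows from \eqref{transform} and $(a)$. Part $(c)$ also follows from \eqref{transform}.

Again by \eqref{transform}, $\N(D,X)$ lies in the span of the $\ell_i$ and of $\N(\w{D},X_D)$, which has dimension $1+\dim\Gamma$. So Th.~\ref{delta} gives $(d)$.

For $(e)$, by \eqref{quartic} it is enough to compute on $X_D$. Set $\xi:=-\w{D}_{|\w{D}}$. If $\Gamma$ is a point, then $A_{|\w{D}}=a_D\xi$, and $\xi^3$ is $1$ for $\pr^3$ and $2$ for the quadric. If $\Gamma$ is a curve of degree $d$ and $\Pi$ is a fiber, then $A_{|\w{D}}\equiv 2\xi+d\,\Pi$ and $\xi^3=-(d+2g(\Gamma)-2)$. Hence $A^2\w{D}^2=-4\xi^3-4d=8g(\Gamma)-8$.
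\end{proof}

\begin{lemma}\label{down}
In the setting of \ref{setup}, let $D$ be of type $(3,0)^{\sm}$ or $(3,1)^{\sm}$, so that $W:=Y_D$ is a Fano $4$-fold. Set $\Sigma:=\Gamma\cup\bigcup\sigma_D(\ell_i)$, so that $W\smallsetminus\Sigma\cong X\smallsetminus D$.
\begin{enumerate}[$(a)$]
\item A curve of degree one in $W$ which meets $\Sigma$ is either $\Gamma$ or some $\sigma_D(\ell_i)$.
\item If $\rho_W\geq 7$ and $G\subset W$ is of type $(3,2)$, then $C_G\subset X\smallsetminus D$, and the transform of $G$ in $X$ is of type $(3,2)$ with the same curve $C_G$.
\item If $X$ satisfies $(*)$, so does $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C\neq\Gamma$ have degree one. If it meets $\Gamma$, apply Lemma \ref{basic}$(b)$. Otherwise its transform in $X_D$ has degree one, so it misses the $\ell_i$. This proves $(a)$, and $(b)$ follows from $(a)$ and Lemma \ref{criterion}. For $(c)$, pull back divisors from $W$.
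\end{proof}

\section{Fixed divisors of type $(3,0)^{\sm}$, $(3,0)^Q$, and $(3,1)^{\sm}$}\label{secsmall}
\noindent For a divisor $E\subset X$ of type $(3,2)$, we denote by $\ma{F}_E$ the set of fixed prime divisors $D\subset X$ with $D\cdot C_E=0$. This section is devoted to the following result.

\begin{thm}\label{small}
Let $X$ be a Fano $4$-fold with $\rho_X\geq 10$ satisfying $(*)$.
\begin{enumerate}[$(a)$]
\item No fixed prime divisor of $X$ is of type $(3,0)^Q$.
\item Let $D,D'\subset X$ be distinct fixed prime divisors, neither of type $(3,2)$, and suppose that the transform of $D'$ in $Y_D$ is fixed. Then there is $E\subset X$ of type $(3,2)$ such that $\ma{F}_E$ contains both a divisor of type $(3,2)$ and a divisor of another type.
\end{enumerate}
\end{thm}

We first study one divisor at a time, in the notation of \ref{setup}.

\begin{lemma}\label{point}
Let $X$ be a Fano $4$-fold with $\rho_X\geq 9$ satisfying $(*)$, and $D\subset X$ of type $(3,0)^{\sm}$ or $(3,0)^Q$. Then $\sum\mu_i\geq 2\rho_X-5$. In particular $q_X(D)>0$.
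\end{lemma}
\begin{proof}
Let $n\geq\rho_X-2$ be the dimension of the span of the $\ell_i$. We show that $\sum\mu_i\geq 2n-1$; the last claim then follows from Lemma \ref{basic}$(e)$.

\begin{prg}
Let $D$ be of type $(3,0)^{\sm}$. If $\sum\mu_i<2n$, then some line, say $\ell_1$, has $\mu_1=1$ and is numerically equivalent to no other $\ell_i$. Its image $C\subset Y_D$ is a smooth rational curve of degree $2$ through the point $\Gamma$, with normal bundle $\ma{N}_{\ell_1}\otimes\ol(1)\cong\ol^{\oplus 3}$. By Lemma \ref{basic}$(b)$, $C$ is the only effective one-cycle of its class through $\Gamma$. This contradicts Lemmas \ref{conic} and \ref{down}$(c)$.
\end{prg}

\begin{prg}
Let $D$ be of type $(3,0)^Q$, and suppose that $\sum\mu_i\leq 2n-2$. Set $I:=\{i\mid\mu_i=1\}$, and let $r$ be the dimension of the span of $\{\ell_i\}_{i\in I}$. Since $\sum\mu_i\geq\#I+2(n-r)$, we have $\#I\leq 2r-2$.

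The classes $\ell_i$, $i\in I$, all have degree $-1$, so their convex hull is a polytope of dimension $r-1$. It has at least $r$ vertices, so some vertex is the class of just one line, say $\ell_1$. At least $r-1$ edges start at this vertex; on each of them take the class $\ell_i\not\equiv\ell_1$ nearest to $\ell_1$. Since $\#I<1+2(r-1)$, one of these is again the class of just one line, say $\ell_2$. By construction, for $i,j\in I$, possibly equal:
\begin{equation}\label{unique}
\ell_i+\ell_j\equiv\ell_1+\ell_2\quad\Longrightarrow\quad\{i,j\}=\{1,2\}.
\end{equation}

The lines $\ell_1,\ell_2$ meet the quadric $\w{D}$ transversally at smooth points $x_1,x_2$, and $\overline{x_1x_2}\not\subset\w{D}$ by Lemma \ref{basic}$(c)$. Let $y\in\w{D}$ be general. The plane through $x_1,x_2,y$ cuts $\w{D}$ in a smooth conic $C'$ that meets no other $\ell_i$. Its transform $C\subset X$ has class $2C_D+\ell_1+\ell_2$, so $D\cdot C=0$. Near $C$, the divisor $D$ is the blow-up of $\w{D}$ at $x_1,x_2$, and $C$ is a general fiber of the projection from $\overline{x_1x_2}$. Hence $\ma{N}_{C/X}$ is trivial.
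\end{prg}

\begin{prg}
We show that Lemma \ref{conic} applies to $C$ and $y$, which gives a contradiction. Let $\Theta$ be a member of $V$ through $y$. The general member of $V$ lies in $U$. Write $\Theta$ as a limit of such curves, and let $\Theta'$ be their limit in $X_D$. Then $\Theta'$ is connected, agrees with $\Theta$ on $U$, and has $H_D\cdot\Theta'=2$.

Some component of $\Theta'$ meets $\w{D}$ without lying in it. By Lemma \ref{basic}$(b)$ it is some $\ell_i$ with $i\in I$. The rest of the cycle of $\Theta'$ outside $\w{D}$ is a single curve of $H_D$-degree one. This curve meets $\w{D}$, since otherwise it would have degree one and meet $\ell_i$. So it is some $\ell_j$ with $j\in I$.

As $D\cdot\Theta'=0$, the part of the cycle inside $\w{D}$ has class $2C_D$, and \eqref{unique} gives $\{i,j\}=\{1,2\}$. This part contains $x_1,x_2,y$, no two of which lie on a line of $\w{D}$, so it is $C'$. Thus $\Theta\supset C$, and $\Theta=C$ because the Hilbert polynomials agree.\qedhere
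\end{prg}
\end{proof}

\begin{lemma}\label{curve}
Let $X$ be a Fano $4$-fold with $\rho_X\geq 9$ satisfying $(*)$, and $D\subset X$ a fixed prime divisor, not of type $(3,2)$, with $q_X(D)<0$. Then $X$ has divisors $G_1,G_2$ of type $(3,2)$ with $G_1\cdot C_{G_2}=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{point}, $D$ is of type $(3,1)^{\sm}$. By Lemma \ref{down}$(b)$, it is enough to find $G_1,G_2$ in $W:=Y_D$.

Lemma \ref{basic} shows that $\sum\mu_i^2\leq 7$ and that the $\ell_i$ have at least $6$ distinct classes. So every $\mu_i$ is $1$, and distinct classes have distinct images in $\N(W)$. Choose $\ell_1,\ell_2$ whose images in $\N(W)$ differ from each other and from the class of $\Gamma$.

For $j=1,2$ the line $\ell_j$ is not contained in $\w{D}$, and meets it transversally at one point. So $C_j:=\sigma_D(\ell_j)$ is a smooth rational curve of degree one, and $\ma{N}_{\ell_j}\subset\ma{N}_{C_j}\subset\ma{N}_{\ell_j}\otimes\ol(1)$. Hence $\ma{N}_{C_j}\cong\ol^{\oplus 2}\oplus\ol(-1)$. The component $V_j$ of the Hilbert scheme containing $C_j$ is then a surface, smooth at $C_j$, and its evaluation map is an immersion along $C_j$. Let $G_j\subset W$ be the prime divisor swept out by $V_j$.

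Each member of $V_j$ is supported on a curve of degree one with the class of $C_j$. The curves $\sigma_D(\ell_i)$ different from $\Gamma$ are pairwise disjoint by Lemma \ref{basic}$(c)$. So by Lemma \ref{down}$(a)$, the only member of $V_j$ that meets $C_1\cup C_2$ is $C_j$. It follows that $G_1\cap C_2=\emptyset$, and that $G_j$ is smooth along $C_j$ with $\ma{N}_{C_j/G_j}$ trivial. Thus $G_j\cdot C_j=-1$, and Lemma \ref{criterion} concludes.
\end{proof}

\begin{proof}[Proof of Th.~\ref{small}]
If $D$ is of type $(3,0)^Q$, then $\sum\mu_i\geq 15$ by Lemma \ref{point}. Lemma \ref{basic}$(e)$ gives $0<A^3D\leq 1$ and $q_X(D)\geq 7$. This violates the Hodge inequality $(A^3D)^2\geq A^4\,q_X(D)$, and $(a)$ follows.

For $(b)$, set $W:=Y_D$ and $W':=Y_{D'}$. By $(a)$ and Lemma \ref{down}, these are Fano $4$-folds with Picard number at least $9$ satisfying $(*)$. The transform $G\subset W$ of $D'$ is fixed, and by Lemma \ref{down}$(b)$ it is not of type $(3,2)$.

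\begin{prg}\label{disjoint}
We claim that $G\cap\Gamma=\emptyset$, where $\Gamma=\sigma_D(\w{D})$.

Suppose that $z\in G\cap\Gamma$. By Lemma \ref{down}$(a)$, $z$ lies on no exceptional plane, so $W\dasharrow W_G$ is an isomorphism at $z$. The fiber of $\sigma_G$ through $z$ contains infinitely many lines through $z$, and only finitely many of them meet an exceptional line. A general one is thus a curve $C\subset W$ of degree $a_G$ with $G\cdot C=-1$.

Its transform $C'\subset X_D$ meets $\w{D}$, so by \eqref{transform} we have $1\leq A\cdot C'\leq a_G-2$. Hence $G$ is of type $(3,0)^{\sm}$ and $C'$ has degree one. The curves $C'$ lie in $U$, cover a dense subset of $D'$, and satisfy $D'\cdot C'\leq G\cdot C<0$. By Lemma \ref{criterion} $D'$ is of type $(3,2)$, a contradiction.
\end{prg}

\begin{prg}
By \ref{disjoint}, the transforms of $D$ and $D'$ in $X_D$ are disjoint. So the curves $C_D$ lie in $X\smallsetminus D'\subset W'$, and the transform $G'\subset W'$ of $D$ is fixed. The assumptions are therefore symmetric in $D$ and $D'$.

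Each exceptional line $\ell_i\subset X_D$ meets $\w{D}$, so $D'\cdot\ell_i\geq 0$. Let $\ma{L}$ be the set of exceptional planes $L\subset X$ with $D\cdot C_L<0$ and $D'\cdot C_L<0$. By Lemma \ref{basic}$(a)$, these are the $L_i$ with $D'\cdot\ell_i\neq 0$. Now \eqref{quartic} gives
$$q_X(D')=q_W(G)+\sum_{L\in\ma{L}}(D'\cdot C_L)^2,\qquad (A^2DD')_X=\sum_{L\in\ma{L}}(D\cdot C_L)(D'\cdot C_L).$$
Together with the symmetric formula for $q_X(D)$, this yields
$$q_X(sD+tD')=s^2q_{W'}(G')+t^2q_W(G)+\sum_{L\in\ma{L}}\bigl((sD+tD')\cdot C_L\bigr)^2.$$

The form $q_X$ cannot be positive semidefinite on a plane. So, up to exchanging $D$ and $D'$, we have $q_W(G)<0$. Lemma \ref{curve} gives $G_1,G_2\subset W$ of type $(3,2)$ with $G_1\cdot C_{G_2}=0$. By Lemma \ref{down}$(b)$ their transforms $E_1,E_2\subset X$ are of type $(3,2)$, and both $E_1$ and $D$ belong to $\ma{F}_{E_2}$.\qedhere
\end{prg}
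\end{proof}

\section{Fixed divisors of type $(3,2)$}\label{sec32}
\noindent In this section $X$ is a Fano $4$-fold with $\rho_X\geq 10$ satisfying $(*)$, and $E\subset X$ is of type $(3,2)$. We set $\sigma:=\sigma_E$, $S:=\sigma(E)$, and
$$\Lambda:=C_E^{\perp}=\sigma^*\Nu(Y_E)\subset\Nu(X).$$

\begin{thm}\label{lattice}
There is a linear isomorphism $\Lambda\cong\Nu(S_0)$, with $S_0$ a del Pezzo surface of degree one, which maps $\ma{F}_E$ onto the set of $(-1)$-curves, and $A+E$ to $-tK_{S_0}$ for some $t\in\{1,2,3\}$. If $t=1$ every member of $\ma{F}_E$ is of type $(3,2)$, and otherwise none is.
\end{thm}

\begin{prg}[\em Overview of the proof of Th.~\ref{lattice}]
The members of $\ma{F}_E$ cut $(-1)$-curves on $S$ (Lemma \ref{position}). Their curves $C_D$ define all the walls of $\Mov(X)\cap\Lambda$ (Prop.~\ref{walls}): any other wall would give a fibration onto a surface over which $S$ is unramified. So $\Mov(X)\cap\Lambda$ is the cone over a right-angled hyperbolic polyhedron. This polyhedron has a cusp, and an edge through the cusp determines the lattice.
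\end{prg}

\begin{lemma}\label{position}
Let $D\neq E$ be a fixed prime divisor.
\begin{enumerate}[$(a)$]
\item If $D\cdot C_E>0$, then $E\cdot C_D>0$.
\item Suppose that $D\cdot C_E=0$ and $D\cap E\neq\emptyset$. Then either $D$ is of type $(3,2)$ and $E\cdot C_D=0$, or $D$ is of type $(3,1)^{\sm}$ and $E\cdot C_D\in\{0,1\}$. Moreover $\sigma(D)_{|S}$ is a sum of pairwise disjoint $(-1)$-curves in the smooth locus of $S$, each numerically equivalent in $Y_E$ to $\sigma_*C_D$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Prop.~\ref{two32} and Th.~\ref{small}$(a)$, we can assume that $D$ is of type $(3,0)^{\sm}$ or $(3,1)^{\sm}$. We use the notation of \ref{setup}, with $\tau:=\sigma_D$ and $W:=Y_D$.

Suppose that $D\cdot C_E>0$ and $E\cdot C_D=0$. Some component $T$ of $D\cap E$ dominates $S$, so $\dim\N(T,X)\geq\rho_X-2$ by Th.~\ref{delta}. In particular $T$ is not an $L_i$. The transform of $E$ in $X_D$ contains every fiber of $\tau$ that it meets. So the transform of $T$ is a fiber $\pr^2$. Then \eqref{transform} and Lemma \ref{basic}$(c)$ give $\dim\N(T,X)\leq 2$, a contradiction. This proves $(a)$.

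In $(b)$, $D\cap E$ is a union of fibers of $\sigma$, hence of curves $C\equiv C_E$ (Th.~\ref{AW}). Such a curve lies in no $L_i$, because $D\cdot C=0$. For its transform $C'\subset\w{D}$, \eqref{transform} gives
$$1=H_D\cdot C=H_D\cdot C'+\sum m_i(a_D\mu_i-1).$$
This excludes type $(3,0)^{\sm}$. It leaves two possibilities:
\begin{enumerate}[$(i)$]
\item $C'$ is a line in a fiber of $\tau$ and meets some $\ell_i$, with $\mu_i=1$ and $C_E\equiv C_D+\ell_i$;
\item $C'\subset U$ is a section of $\w{D}\to\Gamma$, and $\Gamma\equiv\tau_*C_E$.
\end{enumerate}

Assume that $\Gamma\not\equiv\tau_*C_E$. Then only $(i)$ occurs, and $\ell_i$ meets $\w{D}$ transversally at a point $x_i$. By Lemma \ref{basic}$(c)$, the transform in $X$ of the fiber through $x_i$ is its blow-up at $x_i$, which is ruled by curves of class $C_E$. So $D\cap E$ is a disjoint union of such surfaces $\mathbb{F}_1$, and $E\cdot C_D=0$.

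Assume that $\Gamma\equiv\tau_*C_E$. The transform $G\subset W$ of $E$ is of type $(3,2)$ by Lemma \ref{criterion}, and $\sigma_G$ contracts $\Gamma$. Only finitely many curves of degree one meet $\Gamma$. So by Th.~\ref{AW}, $\Gamma$ is a whole fiber, $G$ is smooth along $\Gamma$, and $\ma{N}_{\Gamma}\cong\ol^{\oplus 2}\oplus\ol(-1)$. In particular $E\cdot C_D=1$. In case $(i)$, $\tau(\ell_i)$ would lie in the same fiber of $\sigma_G$. Then $\ell_i$ would be a section of $\w{D}\to\Gamma$ given by a line subbundle of degree $\mu_i=1$ of $\ma{N}_{\Gamma}$, and there is none. So only $(ii)$ occurs, and $D\cap E$ is the surface $\pr^1\times\pr^1\subset U$ swept out by the trivial line subbundles.

In both cases each connected component $T$ of $D\cap E$ is a $\pr^1$-bundle over $\pr^1$, with fibers of class $C_E$ and a section of class $C_D$. These classes are independent, so the fibers of $\sigma$ meeting $T$ are the fibers of this ruling. By Th.~\ref{AW}, $S$ is smooth along $e:=\sigma(T)$, and $e\cong\pr^1$, $e\equiv\sigma_*C_D$. Finally $\sigma(D)$ is Cartier with pullback $D$. If $k$ is the coefficient of $e$ in $\sigma(D)_{|S}$, then $ke^2=D\cdot C_D=-1$, so $k=1$ and $e^2=-1$.
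\end{proof}

\begin{prg}\label{form}
Let $S'\to S$ be a resolution that is an isomorphism over the smooth locus, and let $r\colon\Lambda\to\Nu(S')$ be the pullback from $Y_E$. For $x,y\in\Lambda$ set $(x,y):=r(x)\cdot r(y)$. For $D\in\ma{F}_E$, the divisor $r(D)$ is a sum of $m_D\geq 0$ disjoint $(-1)$-curves $e$, where $m_D=0$ if and only if $D\cap E=\emptyset$. For all $x\in\Lambda$ we have
\begin{equation}\label{pairing}
r(x)\cdot e=x\cdot C_D,\qquad (x,D)=m_D\;x\cdot C_D.
\end{equation}

Set $P:=\Mov(X)\cap\Lambda$. This is a facet of $\Mov(X)$, since it contains $\sigma^*\Nef(Y_E)$.

Given $x\in P$, choose a SQM $X'$ on which $x+\varepsilon A$ is nef for all small $\varepsilon>0$. Then $x$ is nef on $X'$ and positive on its exceptional lines. By \eqref{transform}, every curve $C\subset X$ with $x\cdot C=0$ lies in $U$. In particular $E\subset U$, so $r(x)$ is nef.
\end{prg}

\begin{proposition}\label{walls}
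We have $P=\{x\in\Lambda\mid x\cdot C_D\geq 0\text{ for every }D\in\ma{F}_E\}$.
\end{proposition}
\begin{proof}
Call $P^*$ the right-hand side. Let $D\neq E$ be a fixed prime divisor not in $\ma{F}_E$. By Lemma \ref{position}$(a)$, $C_D+C_E$ is non-negative on every prime divisor. So $x\cdot C_D\geq 0$ for all $x\in\Lambda\cap\Eff(X)$, and Th.~\ref{fixed} gives $P=P^*\cap\Eff(X)$.

Suppose that $P\neq P^*$. Then $P$ has a facet $\Phi\subset\partial\Eff(X)$ which lies in no $C_D^{\perp}$ with $D\in\ma{F}_E$. Take a general rational class $x\in\Phi$, and $X'$ as in \ref{form}. Then $x$ defines a $K$-negative contraction of fiber type $f\colon X'\to Z$ with $\ker f_*=\Phi^{\perp}$. We have $\rho_Z=\rho_X-2\geq 8$, so $Z$ is a surface by $(*)$. The general fiber $F$ of $f$ is a smooth del Pezzo surface.

\begin{prg}\label{vertical}
\emph{The surface $Z$ is locally factorial, and the prime divisors of $X'$ not dominating $Z$ are the pullbacks of the curves of $Z$.}

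We have $f(E)=Z$, for otherwise $\dim\N(E,X)\leq 3$. Since $f$ contracts $C_E$, it induces a generically finite morphism $g\colon S'\to Z$, and $E_{|F}$ consists of $\deg g$ fibers of $\sigma$. The divisor $E$ is negative on $C_E$ and positive on the effective one-cycle $-K_F$. So these two classes span $\ker f_*$.

A prime divisor $D$ not dominating $Z$ misses $F$, so it is trivial on $\ker f_*$. By the contraction theorem it is the pullback of an effective Cartier divisor, which is irreducible and reduced because $D$ is. Every curve in $Z$ is the image of some such $D$, and the claim follows.
\end{prg}

\begin{prg}\label{etale}
\emph{The morphism $g$ is birational, so that $E_{|F}$ is a single $(-1)$-curve.}

The singularities of $Z$ are rational and factorial, hence Du Val. So $K_{S'}=g^*K_Z+R$ with $R$ effective.

Let $B\subset Z$ be a curve with $B^2<0$. Then $D:=f^*B$ belongs to $\ma{F}_E$ and meets $E$, so $g^*B=r(D)$ is a sum of disjoint $(-1)$-curves $e$. From $B\cdot g_*e=e^2=-1$ and \eqref{pairing} we get
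\begin{equation}\label{push}
B^2=-1,\qquad f_*C_D\equiv g_*e=B.
\end{equation}
By adjunction $K_Z\cdot B\geq -1$. Hence $R\cdot e=-1-K_Z\cdot B\leq 0$, and $g_*R\cdot B\leq 0$. These curves $B$ generate $\NE(Z)$ by Lemma \ref{surface}, so $g_*R=0$. It follows that $K_Z\cdot B=-1$ for all of them, and $-K_Z$ is ample.

The minimal resolution of $Z$ is a weak del Pezzo surface, so its Picard number is at most $9$. If $Z$ were singular, there would thus be exactly one exceptional $(-2)$-curve. Since $Z$ is locally factorial, this curve would have even intersection with every divisor. This is impossible in a unimodular lattice. So $Z$ is a smooth del Pezzo surface, and is simply connected. As $g_*R=0$, purity of the branch locus gives $\deg g=1$.
\end{prg}

\begin{prg}
\emph{There is a divisor $E'\neq E$ of type $(3,2)$ with $C_{E'}\in\ker f_*$ and $E'\cdot C_E>0$.}

Let $\Psi\neq P$ be the other facet of $\Mov(X)$ containing $\Phi$. Suppose that $\Psi\subset\partial\Eff(X)$. Then $f$ factors through a rational contraction of fiber type $X\dasharrow Z_1$ with $\rho_{Z_1}=\rho_Z+1$. By $(*)$, $Z_1$ is a surface, so $Z_1\to Z$ contracts a curve. Then $f$ sends a divisor to a point, against \ref{vertical}.

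So by Th.~\ref{fixed} we have $\Psi\subset C_{E'}^{\perp}$ for a fixed prime divisor $E'\neq E$, and $E'\notin\ma{F}_E$ by the choice of $\Phi$. The curves $C_{E'}$ lie in $U$ and are contracted by $f$. As $E'\cdot C_{E'}<0$, $E'$ dominates $Z$ by \ref{vertical}. Hence $F$ contains a curve $C_{E'}$, and this has negative self-intersection in $F$. So it has degree one, and $E'$ is of type $(3,2)$.
\end{prg}

\begin{prg}\label{last}
The argument of \ref{etale} applies to $E'$ as well. So $E_{|F}$ and $E'_{|F}$ are $(-1)$-curves, with classes $C_E$ and $C_{E'}$ forming a basis of $\ker f_*$. Their intersection number in $F$ is $k:=E\cdot C_{E'}=E'\cdot C_E>0$. Since $E+E'$ is not trivial on $F$, we have $k\geq 2$. Intersecting with $C_E$ and $C_{E'}$ we find
$$(k-1)A-E-E'\equiv f^*M\quad\text{for some }M\in\Nu(Z).$$
For $B$ and $D$ as in \ref{etale}, \eqref{push} and Lemma \ref{position}$(b)$ give
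$$M\cdot B=(k-1)a_D-E\cdot C_D-E'\cdot C_D\geq 0.$$
So $M$ is nef. An exceptional line $\ell\subset X'$ would miss $E\cup E'\subset U$, and give $f^*M\cdot\ell=1-k<0$. Therefore $X'=X$. But then $\dim\N(f^*B,X)\leq 3$, contradicting Th.~\ref{delta}.\qedhere
\end{prg}
\end{proof}

\begin{proof}[Proof of Th.~\ref{lattice}]
Set $n:=\dim\Lambda-1=\rho_X-2\geq 8$.

\begin{prg}\label{right}
Suppose that some $D_0\in\ma{F}_E$ misses $E$. Then $\N(E,X)=D_0^{\perp}$ by Th.~\ref{delta}, so every other $D\in\ma{F}_E$ meets $E$. For these, $r(D_0)=0$ and \eqref{pairing} give $D_0\cdot C_D=0$. Then $-D_0\in P$ by Prop.~\ref{walls}, which is absurd. Hence $m_D>0$ for all $D\in\ma{F}_E$, and
$$P=\{x\in\Lambda\mid (x,D)\geq 0\text{ for every }D\in\ma{F}_E\}.$$
As $P$ contains no line, the form is non-degenerate. So $r$ is injective, and we regard $\Lambda$ as a subspace of $\Nu(S')$. It contains the nef and big class $A+E$, so it has signature $(1,n)$. By \ref{form}, $P$ lies in the closure of the positive cone.

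For distinct $D,D'\in\ma{F}_E$, \eqref{pairing} gives $(D,D)=-m_D$ and
$$(D,D')\geq 0,\qquad (D,D')^2=m_Dm_{D'}(D\cdot C_{D'})(D'\cdot C_D).$$
Thus if $D$ and $D'$ span a negative definite plane, they are orthogonal. So $P$ is the cone over a right-angled polyhedron in $\mathbb{H}^n$. By Th.~\ref{vinberg}, some extremal ray of $P$ is isotropic.
\end{prg}

\begin{prg}\label{cusp}
Let $\kappa\in\Lambda$ be the orthogonal projection of $-K_{S'}$. We have $(\kappa,D)=m_D>0$ for all $D\in\ma{F}_E$. So $\kappa$ is interior to $P$, and $(\kappa,\kappa)>0$.

Let $v$ span an isotropic extremal ray of $P$. The members of $\ma{F}_E$ orthogonal to $v$ span the degenerate space $v^{\perp}$, so two of them are not orthogonal. This gives two distinct $(-1)$-curves $e,e'\subset S'$ that meet and are orthogonal to $v$. Since $(e+e')^2\geq 0$, the Hodge index theorem shows that $c:=e+e'$ spans the same ray as $v$. Thus every isotropic extremal ray of $P$ is spanned by an integral class $c$ with $(\kappa,c)=2$.
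\end{prg}

\begin{prg}
Fix such a class $c$, and a $2$-dimensional face of $P$ containing it. Let $\Pi$ be the span of this face, and $v'$ a generator of its other ray. The space $\Pi^{\perp}$ is negative definite. So by \ref{right} it has an orthogonal basis $D_1,\dotsc,D_{n-1}\in\ma{F}_E$. We define $w\in\Pi$ as follows.
\begin{enumerate}[$(i)$]
\item If $(v',v')=0$, let $w$ be the generator of its ray given by \ref{cusp}. Then $(w,w)=0$ and $(\kappa,w)=2$.
\item If $(v',v')>0$, then by \ref{right} some $D_0\in\ma{F}_E$ completes the $D_i$ to an orthogonal basis of $(v')^{\perp}$. Set $m:=m_{D_0}$ and $w:=D_0/m$. Then $(w,w)=-1/m$ and $(\kappa,w)=1$.
\end{enumerate}
In both cases $d:=(c,w)$ is a positive integer; in $(ii)$ it equals $c\cdot e$ for any component $e$ of $r(D_0)$.

The projection of $\kappa$ to $\Pi$ is $\bar\kappa=\kappa+D_1+\cdots+D_{n-1}$, so
$$(\bar\kappa,\bar\kappa)=(\kappa,\kappa)+\sum_{i=1}^{n-1}m_{D_i}>n-1\geq 7.$$
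On the other hand, computing in the basis $c,w$ of $\Pi$:
$$(\bar\kappa,\bar\kappa)=\frac{4(\kappa,w)}{d}-\frac{4(w,w)}{d^2}=
\begin{cases}8/d&\text{in case }(i),\\ 4/d+4/(md^2)&\text{in case }(ii).\end{cases}$$
Hence $d=1$, $m=1$ in case $(ii)$, and $(\bar\kappa,\bar\kappa)=8$. It follows that $n=8$, that all $m_{D_i}=1$, and that $(\kappa,\kappa)=1$.

The integral classes $c,w,D_1,\dotsc,D_7$ therefore span a unimodular lattice $\Lambda_{\Z}\subset\Lambda$. Their products with each other and with $\kappa$ are those of the standard basis and the anticanonical class of $\pr^1\times\pr^1$ or $\mathbb{F}_1$ blown up at $7$ general points. Calling this surface $S_0$, we can identify $(\Lambda_{\Z},\kappa)$ with $(\operatorname{Pic}S_0,-K_{S_0})$.
\end{prg}

\begin{prg}
By unimodularity, the projection to $\Lambda$ of any integral class on $S'$ lies in $\Lambda_{\Z}$. For $D\in\ma{F}_E$, a component of $r(D)$ projects to $D/m_D$, which has square $-1/m_D$. So $m_D=1$, $(D,D)=-1$, and $(\kappa,D)=1$; that is, $D$ is the class of a $(-1)$-curve of $S_0$. Conversely, a $(-1)$-curve of $S_0$ not in $\ma{F}_E$ would be non-negative on $\ma{F}_E$. It would then lie in $P$, although its square is negative.

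Likewise $A+E\in\Lambda_{\Z}$. Write $A+E=t\kappa+u$ with $t\in\Z$ and $u$ in the lattice $\kappa^{\perp}\cong E_8$. By Lemma \ref{position}$(b)$, for $D\in\ma{F}_E$ the number $(A+E,D)=a_D+E\cdot C_D$ is $1$ if $D$ is of type $(3,2)$, and is $2$ or $3$ otherwise.

The $(-1)$-curves of $S_0$ are the classes $\kappa+\alpha$, with $\alpha$ a root of $E_8$. So $t\pm(u,\alpha)\in\{1,2,3\}$, and $|(u,\alpha)|\leq 1$, for every root $\alpha$. This forces $u=0$: choose simple roots on which $(u,\cdot)$ is non-negative, and recall that all coefficients of the highest root of $E_8$ are at least $2$. Thus $(A+E,D)=t$ for every $D\in\ma{F}_E$, and the theorem follows.\qedhere
\end{prg}
\end{proof}

\section{Fano $4$-folds with $\rho\geq 10$}\label{secfinal}
\noindent We now combine Theorems \ref{small} and \ref{lattice}.

\begin{proof}[Proof of Th.~\ref{key}]
Suppose that $\rho_X\geq 10$ and that $(*)$ holds. By Th.~\ref{lattice}, the conclusion of Th.~\ref{small}$(b)$ is impossible. So $X$ has no pair $D,D'$ as in that statement.

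We first find a divisor of type $(3,2)$. By Lemma \ref{surface}$(b)$, $X$ has a fixed prime divisor $D$. Suppose that it is not of type $(3,2)$. By Th.~\ref{small}$(a)$ and Lemma \ref{down}, $Y_D$ is a Fano $4$-fold satisfying $(*)$, so it has a fixed prime divisor too. Its transform $D'\subset X$ is fixed, and must be of type $(3,2)$.

Among the finitely many divisors of type $(3,2)$, choose $E$ with $A^3E$ maximal, and apply Th.~\ref{lattice} to it.

Suppose that $t>1$. Two disjoint $(-1)$-curves of $S_0$ give $D,D'\in\ma{F}_E$, not of type $(3,2)$, with $D\cdot C_{D'}=0$ by \eqref{pairing}. The curves $C_{D'}$ lie in $X\smallsetminus D\subset Y_D$, so the transform of $D'$ in $Y_D$ is fixed. We have excluded such a pair.

Therefore $t=1$. Two $(-1)$-curves $\kappa\pm\alpha$ give divisors $D,D^*$ of type $(3,2)$ with $D+D^*\equiv 2(A+E)$. Then
$$A^3D+A^3D^*=2A^3E+2A^4>2A^3E,$$
against the choice of $E$.
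\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
By Theorems \ref{key} and \ref{CS}, $X$ is a product of two surfaces. They are del Pezzo because $X$ is Fano.
\end{proof}

\begin{example}\label{sharp}
The Fano model of the blow-up of $\pr^4$ at $8$ general points \cite{CCF} has Picard number $9$ and is not a product of surfaces. The same holds for the blow-up of a suitable cubic $4$-fold along $8$ planes, which is Fano by \cite{Sec}. So Th.~\ref{main} cannot be improved.
\end{example}

\end{document}
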